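# Almost Sure Scaling of Single Snapshots in Large Assemblies of Dynamical Units under Long-Wave Random Forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single spatial profile of uncoupled interval maps, entrained by a long-wave random force, is proved to follow one of two laws. If the force can shrink the whole state interval to a point, the profile is almost surely infinitely differentiable, whatever the ensemble exponent may be. Otherwise, provided that the forcing amplitude fluctuates, the spatial moments of its increments scale with exponent $\min(q,\kappa)$, where $1-\kappa$ is the dimension of the random repeller of one unit. The number $\kappa$ can be strictly larger than the ensemble exponent. It also determines the fractal dimension of the profile and the generalized dimensions of order $q<1$ of the derivative field.

---

We show that one snapshot of a randomly driven assembly has a scaling law of its own, and we determine this law exactly. Using a multiplicative stochastic model, Kuramoto and Nakao [1] predicted that entrained units satisfy

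$$\langle|X(r+x)-X(r)|^q\rangle\sim x^{\min(q,|\beta|)},\tag{1}$$

where the brackets denote the average over the forcing. They inferred that the profile has fractal dimension $2-|\beta|$ when $|\beta|<1$, and they left the multifractality of its derivative as an open problem. Later work refined the model [2], extended it to other media [3,5], and found numerically that the generalized dimensions cross over to a constant [4,5]. Rigorous power laws are known for the motion of two points under common noise [6,7]. All these theories average over the forcing. Single realizations are known to depart from such averages in scalar dispersion [8], but we know of no almost sure law for the present problem. The one obtained below holds for the full nonlinear dynamics, critical points included.

The logistic array of [1] shows how much is at stake. At $K=0.2$, the value used in most figures of that paper, its units obey $u\mapsto2.96\,u(1-u)+h$ with $0\le h\le0.2$, and the interval $[0.16,0.94]$ is invariant. A long run of $h=0$ draws this entire interval toward the stable fixed point. We shall see that this fact, together with the negative Lyapunov exponent assumed in [1], makes the profile $C^\infty$ with probability one. Any roughness of a snapshot in that model therefore ends at some random small scale.

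To state the general result, place a unit at each point $r$ of the circle $\mathbb R/\mathbb Z$ and let

$$X_{n+1}(r)=f(X_n(r))+h_n(r),\qquad h_n(r)=A_n\cos2\pi(r+\psi_n).\tag{2}$$

The phases $\psi_n$ are uniform, the amplitudes $A_n>0$ are identically distributed with essential supremum $\sigma$, and all are independent. The map $f$ is $C^\infty$ on a compact interval $M$ with $f(M)+[-\sigma,\sigma]\subset M$. It has finitely many critical points, each of finite order.

Write $F^r_{k,n}$ for the map taking the state of site $r$ from time $k$ to time $n$. Put $F_n=F^0_{0,n}$, and let $D$ denote the derivative with respect to the state. A forcing sequence is *admissible* if its values lie in $[-\sigma,\sigma]$. The units are *entrained* if the following two conditions hold.

- **(E1)** Every stationary law $\pi$ of one unit has $\int\ln|f'|\,d\pi<0$.
- **(E2)** Any two states can be brought arbitrarily close by a common admissible sequence.

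We show below that $\pi$ is then unique and that its support is an invariant interval, which we take as $M$. We also show that there is a unique stationary profile $X_n(r)$. Put $X=X_0$ and define the moments of this one snapshot by

$$S_q(x)=\int_0^1|X(r+x)-X(r)|^q\,dr.\tag{3}$$

The unit is *collapsible* if admissible sequences can make the length of $F_n(M)$ arbitrarily small. For units that are not collapsible we need one further condition.

- **(D)** The point $(A_n\cos2\pi\psi_n,A_n\sin2\pi\psi_n)$ has a bounded density, which is positive on an annulus of outer radius $\sigma$.

The annulus may be arbitrarily thin. Under (D), $h_n(r)$ has a density bounded by a constant $\rho$, and the following limits exist for $q\ge0$:

$$Z_n(q)=\int_M|DF_n(u)|^q\,du,\qquad \Phi(q)=\lim_n\frac{\langle\ln Z_n(q)\rangle}{n},\qquad \Phi_a(q)=\lim_n\frac{\ln\langle Z_n(q)\rangle}{n}.\tag{4}$$

The ensemble exponent $|\beta|$ is the positive zero of $\Phi_a$. For independent local Lyapunov exponents this is Eq. (7) of [1]. Finally, the *random repeller* $R$ is the set of $u\in M$ for which $\chi=\lim n^{-1}\ln|DF_n(u)|$ exists and is positive. We write $\dim$ for Hausdorff dimension.

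**Theorem.** *Let the units be entrained.*

*(I) If they are collapsible, then almost surely $X$ is a $C^\infty$ function, and $S_q(x)/x^q$ has a finite positive limit as $x\to0$ for every $q>0$.*

*(II) If they are not collapsible and (D) holds, then $\Phi$ has exactly one positive zero $\kappa$, and $|\beta|\le\kappa<1$. Almost surely $\dim R=1-\kappa$ and*

$$\lim_{x\to0}\frac{\ln S_q(x)}{\ln x}=\min(q,\kappa)\qquad\text{for all }q>0.\tag{5}$$

The new content is the behavior of the spatial profile. The formula for $\dim R$ is of Bowen's type, known for other classes of random maps [9]. The codimension of a repeller is familiar as an uncertainty exponent [10]. In what follows, $c$ and $C$ are positive constants that may change from line to line.

We begin with the consequences of entrainment, which are of a known kind [11]. There is an $N$ with $\langle\ln|DF_N(u)|\rangle<0$ for all $u$. Otherwise, choose $u_N$ violating this and average the laws of $F_j(u_N)$ over $j<N$. A limit point is stationary and, by upper semicontinuity of $\ln|f'|$, contradicts (E1). By compactness, the inequality survives uniformly when a small $\eta>0$ is added to $|DF_N|$. Hence, for some $a\in(0,1)$ and $b>0$,

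$$\langle(|DF_N(u)|+\eta)^a\rangle\le e^{-2b}\qquad\text{for all }u.$$

Let $\Pi_k$ be the product of the factors $|DF_N|+\eta$ over the first $k$ blocks of $N$ steps along the orbit of $u$. The event $\Pi_k^a>C_0e^{-bk}$ has probability at most $e^{-bk}/C_0$. Choose $C_0\ge1$ so that these probabilities sum to at most $1/2$. Until one of these events occurs, uniform continuity of $DF_N$ and induction give $|DF_{kN}(v)|\le\Pi_k$ for all $v$ within a fixed distance $\eta_0$ of $u$. Thus, for each $u$, with probability at least $1/2$,

$$|DF_n(v)|\le Ce^{-cn}\qquad\text{for all }n\ge0,\ |v-u|\le\eta_0.\tag{6}$$

By (E2) and compactness, the time that two orbits need to come within $\eta_0$ has a uniform exponential tail. At that time start a trial, which fails at the first $k$ with $\Pi_k^a>C_0e^{-bk}$. After a failure, begin again. Each trial fails with probability at most $1/2$, and the durations of failed trials have exponential tails. The starting time of the successful trial therefore has an exponential tail, and

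$$\langle|F_n(u)-F_n(v)|\rangle\le Ce^{-cn}\qquad\text{for all }u,v.\tag{7}$$

Consequently $\pi$ is unique, and $X_n(r)=\lim_{k\to-\infty}F^r_{k,n}(u_0)$ exists almost surely for each $r$, whatever $u_0$ is. If $v_n$ depends only on the forcing before time $-n$, then (7) and the Borel–Cantelli lemma give, almost surely for large $n$,

$$\int_0^1|X(r)-F^r_{-n,0}(v_n)|\,dr\le e^{-cn}.\tag{8}$$

The support $\Sigma$ of $\pi$ satisfies $\Sigma=f(\Sigma)+[-\sigma,\sigma]$. It thus has finitely many components, which the dynamics permutes, and (E2) allows only one. From now on $M=\Sigma$.

Part (I) now follows by an argument of the kind used for invariant graphs [12]. With positive probability, $M$ is first collapsed to length below $\eta_0$ and then (6) holds. The almost sure constant $\lim n^{-1}\ln\max|DF_n|$ of Kingman's theorem is therefore negative, so $\langle\ln\max|DF_N|\rangle<0$ for some $N$. By continuity, on every short arc $I$ the independent variables

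$$L_i=\max_{r\in I,\,u\in M}|DF^r_{iN,(i+1)N}(u)|$$

have negative mean logarithm. The law of large numbers gives $L_j\cdots L_{k-1}\le e^{-c(k-j)+o(|j|)}$ for $j<k\le0$.

Let $U_j(r)$ be the profile at time $jN$, started from a constant at an earlier multiple of $N$. Its $m$th spatial derivative satisfies $U^{(m)}_{j+1}=DF\cdot U^{(m)}_j+Q_m$. Here $Q_m$ is a polynomial in the lower derivatives, with bounded coefficients. Induction on $m$ gives $\max_I|U^{(m)}_j|\le e^{o(|j|)}$, uniformly in the starting time. As the starting time recedes, $U_0$ converges uniformly and stays bounded in every $C^m(I)$. Finitely many arcs cover the circle, so $X$ is $C^\infty$. Finally,

$$X'(r)=f'(X_{-1}(r))X'_{-1}(r)+h'_{-1}(r)$$

is almost surely nonzero at each fixed $r$, because the last term has no atoms and is independent of the first. This proves (I).

We turn to part (II). The main device is to average over only one forcing step in every $N$. Let $\mathcal G$ consist of the forcing at all times $j\not\equiv-1\pmod N$. Let $\varphi_i(u)\ge0$ depend on a state $u$ and on the forcing at times $iN,\dots,(i+1)N-2$. The derivative of the $i$th block map is a function of this type. Given $\mathcal G$ and its own past, an orbit $u_j$ has density at most $\rho$ at each time $iN$ after its start. Integrating from the last block backward gives

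$$\Big\langle\prod_i\varphi_i(u_{iN})\,\Big|\,\mathcal G\Big\rangle\le\prod_i\Big(\rho\int_M\varphi_i\,du\Big).\tag{9}$$

The same averaging over a single step, with Jensen's inequality, shows that $\langle\ln\rho Z_n\rangle$ and $\ln\langle\rho Z_n\rangle$ are subadditive. So the limits (4) exist, and

$$\Phi=\inf_N\frac{\langle\ln\rho Z_N\rangle}{N},\qquad \Phi_a=\inf_N\frac{\ln\langle\rho Z_N\rangle}{N},\qquad \limsup_n\frac{\ln Z_n}{n}\le\Phi\quad\text{almost surely}.\tag{10}$$

For the last statement, apply (9), Markov's inequality with a factor $n^2$, and the law of large numbers.

The law $\pi$ has density at most $\rho$. Hence $\lambda=\int\ln|f'|\,d\pi$ is finite, and $\Phi(q)\ge q\lambda$ by Jensen's inequality. Both functions in (4) are convex and vanish at $0$, and $\Phi(a)\le\Phi_a(a)<0$. The assertions about their zeros will therefore follow from $\Phi(1)>0$.

To prove this inequality, let $\ell>0$ be a lower bound for the lengths of $I_k=F_k(M)$. Fix $u_0\in M$, and choose $\eta_1\le\eta_0$ with $C\eta_1\le\ell/4$, where $C$ is the constant in (6). Call the block $[k,k+N]$ good if it sends both endpoints of $I_k$ to within $\eta_1$ of $F_{k+N}(u_0)$, and if (6) holds from that point onward. For large $N$, (6) and (7) show that each block is good with probability at least $1/4$.

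In a good block, every interior point of $I_{k+N}$ farther than $\eta_1$ from $F_{k+N}(u_0)$ has two preimages in $I_k$, by the intermediate value theorem. In any block, every point of $I_{k+N}$ has at least one. Now take $v\in I_n$ with $|v-F_n(u_0)|>\ell/4$. By (6), its preimages avoid the $\eta_1$-neighborhoods at the ends of all good blocks. Apart from finitely many such $v$, the number of preimages therefore at least doubles in each good block. These $v$ fill a length at least $\ell/2$, and $Z_n(1)$ is the integral of the number of preimages. Hence $\Phi(1)\ge(\ln2)/(4N)>0$.

We shall need a linearization estimate. Let $w_0,\dots,w_n$ be an orbit at site $r$, and put $D_{k,j}=\prod_{k\le i<j}f'(w_i)$. Suppose that $|D_{k,j}|\le Qe^{\chi(j-k)}$ for $k\le j$, with $\chi\ge0$. The deviation $y_j$ of an orbit at site $r+t$ obeys

$$|y_{j+1}-f'(w_j)y_j-th'_j(r)|\le B(y_j^2+t^2),$$

where $B\ge1$ is chosen to bound $|h'_j|$ as well. Put $\Lambda=2BnQ$. If $|t|,|y_0|\le x$ and $3\Lambda^2xe^{\chi n}\le1$, then for $j\le n$,

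$$|y_j|\le2\Lambda xe^{\chi j},\qquad \Big|y_j-D_{0,j}y_0-t\sum_{k<j}D_{k+1,j}h'_k(r)\Big|\le3\Lambda^3x^2e^{2\chi j}.\tag{11}$$

Indeed, the linear part is at most $\Lambda xe^{\chi j}$. The first bound for indices below $j$ makes the summed remainders at most $5BnQ\Lambda^2x^2e^{2\chi j}$, which closes the induction. In every application, $Q=e^{o(n)}$.

Apply (11) first to the stationary orbit $w_j=X_j(r)$ on $-n\le j\le0$. Take $\chi=0$, zero initial deviation, and $n=\lceil L\ln(1/x)\rceil$ with $L$ large. The ergodic theorem supplies $Q=e^{o(n)}$, and it makes the series $X'(r)=\sum_{k<0}D_{k+1,0}h'_k(r)$ converge. Combining (11) with (8) for $v_n=w_{-n}$, we find that for each $r$, almost surely,

$$\int_{-x}^x|X(r+t)-X(r)-tX'(r)|\,dt=o(x^2).\tag{12}$$

This property passes from one time to the next by the chain rule. As before, $X'(r)\ne0$ almost surely. Write

$$S_q(x)=\int_0^1dr\,\frac1x\int_0^x|X(r+t+x)-X(r+t)|^q\,dt.$$

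Fatou's lemma then gives $\liminf S_q(x)/x^q\ge\int|X'|^q\,dr>0$.

The upper bounds on $S_q$ all come from one majorant. Fix $0<q<\kappa$. By (10), there are $N$ and $\eta>0$ such that

$$V_i(r)=\rho\int_M\big(|DF^r_{iN,(i+1)N}(u)|+\eta\big)^q\,du$$

has negative mean logarithm. By uniform continuity, so does its maximum over any short arc. Applying the law of large numbers on finitely many arcs, we get $V_j(r)\cdots V_{k-1}(r)\le e^{o(n)}$ simultaneously for all $r$ and all $-n\le j<k\le0$.

Let $U_i(r)=F^r_{-nN,iN}(u_0)$ and $U=U_0$. Let $C_1\ge1$ bound $|\partial_rF^r_{0,N}|$, and define

$$W_{-n}=0,\qquad W_{i+1}=G_iW_i+C_1,\qquad G_i=|DF^r_{iN,(i+1)N}(U_i(r))|+\eta,\qquad W(r)=\max_{i\le0}W_i.$$

There is a constant $\eta_2>0$ such that

$$xW(r)\le\eta_2\quad\Longrightarrow\quad|U'|\le W(r)\ \text{ on }[r-x,r+x].\tag{13}$$

To see this, suppose that $|U'_i|\le W_i(r)$ on that interval. Both the site and the state then differ from their values at $r$ by at most $\eta_2$. The derivative of the next block map is thus at most $G_i(r)$, and $|U'_{i+1}|\le W_{i+1}(r)$ follows.

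Since $q<1$, we have $W^q\le C_1^q\sum_{-n<j\le k\le0}\prod_{j\le i<k}G_i^q$. By (9), the conditional mean of $\int W^q\,dr$ given $\mathcal G$ is at most $e^{o(n)}$. Markov's inequality with a factor $n^2$ and the Borel–Cantelli lemma then give, almost surely,

$$\int_0^1W^q\,dr\le e^{o(n)}.\tag{14}$$

By (13), $|U(r+x)-U(r)|\le C\min(1,xW(r))$. Take $n=\lceil L\ln(1/x)\rceil$ with $L$ large, and use (8) to replace $U$ by $X$. We obtain $S_p(x)\le x^{q-o(1)}$ for all $p\ge q$. Letting $q$ range over the rationals below $\kappa$, we conclude that $S_p(x)\le x^{\min(p,\kappa)-o(1)}$ for every $p>0$.

It remains to show that $S_p(x)\ge x^{\kappa+o(1)}$. We first prove that, for each $q\in(\kappa,1)$, the repeller has dimension greater than $1-q$ with positive probability. Write $\Phi=\Phi(q)>0$. Let $\omega\in[-\sigma,\sigma]^{\mathbb Z}$ be the forcing at one site. Let $\Theta$ shift $\omega$ and send $u$ to $f(u)+\omega_0$.

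Define a law $\nu_n$ for $(\omega,u)$ by giving $\omega$ its usual distribution and giving $u$ the conditional density $|DF_n(u)|^q/Z_n$. Put

$$\mu_n=\frac1n\sum_{j<n}\Theta^j_*\nu_n,\qquad\chi_n=\int\ln|f'|\,d\mu_n.$$

Pass to a subsequence along which $\mu_n$ converges. The limit $\mu$ is $\Theta$-invariant, and $\omega$ has its usual distribution under it. For a function $\Psi(\omega,u)$, Jensen's inequality gives

$$\int\Psi\,d\nu_n\le qn\chi_n-\langle\ln Z_n\rangle+\Big\langle\ln\int_Me^\Psi\,du\Big\rangle.\tag{15}$$

We use (15) twice. First let $\varphi=\max(|DF_N|^q,e^{N\Phi})$, which is continuous and positive. For $1\le l\le N$, take $\Psi=\sum_i\ln\varphi\circ\Theta^{l+iN}$, summed over the complete blocks up to time $n$. By (9) and Jensen's inequality, the last term of (15) is at most $(n/N)\langle\ln(\rho\int\varphi\,du)\rangle+O(1)$. Averaging over $l$ and letting $n\to\infty$ gives

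$$\frac1N\int\ln\varphi\,d\mu\le q\liminf\chi_n-\Phi+\frac1N\Big\langle\ln\Big(\rho\int\varphi\,du\Big)\Big\rangle.$$

Now let $N\to\infty$. The last term has upper limit at most $\Phi$, by (10) and Fatou's lemma. Let $\chi(\omega,u)$ be the Birkhoff average of $\ln|f'|$. Then

$$\int\max(q\chi,\Phi)\,d\mu\le q\liminf\chi_n\le q\limsup\chi_n\le q\int\chi\,d\mu,$$

where the last step uses upper semicontinuity. Equality must hold throughout. Hence $\chi\ge\Phi/q>0$ almost everywhere, $\chi_n\to\int\chi\,d\mu$, and $\mu$ gives no mass to the critical points.

For the second use of (15), partition $M$ at the critical points. Let $\alpha_n(u)$ be the interval of states whose orbits visit the same cells as the orbit of $u$ at times $0,\dots,n-1$. Take $e^\Psi=|DF_n(u)|\,\nu_n(\alpha_n(u)\mid\omega)$. Since $F_n$ is monotone on each such interval, $\int e^\Psi du\le|M|$. The conditional entropy therefore satisfies

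$$H_{\nu_n}(\alpha_n\mid\omega)\ge\langle\ln Z_n\rangle+(1-q)n\chi_n-\ln|M|.$$

We pass to the limit by Misiurewicz's argument [13]. Cutting time into blocks, averaging over offsets and using concavity give

$$n^{-1}H_{\nu_n}(\alpha_n\mid\omega)\le N^{-1}H_{\mu_n}(\alpha_N\mid\omega)+O(N/n).$$

The entropy on the right is upper semicontinuous at $\mu$. Indeed, the cells of $\alpha_N$ have $\mu$-null boundaries, and conditioning on $\omega$ is an infimum over finite partitions of the forcing space with null boundaries. Thus, for every $N$,

$$N^{-1}H_\mu(\alpha_N\mid\omega)\ge\Phi+(1-q)\int\chi\,d\mu.\tag{16}$$

The relative Shannon–McMillan–Breiman theorem [14] states that $-n^{-1}\ln\mu(\alpha_n(u)\mid\omega)$ converges almost everywhere to a function $H(\omega,u)$, whose integral is the limit of the left side of (16). So $H>(1-q)\chi$ on a set of positive measure.

At a point of this set, the existence of $\chi$ forces $|f'(F_ju)|\ge e^{-o(n)}$ for $j\le n$. The orbit therefore stays at distance at least $e^{-o(n)}$ from the critical points. By (11) with $t=0$, for any $\gamma>0$ the ball of radius $e^{-n(\chi+\gamma)}$ about $u$ lies in $\alpha_n(u)$ for large $n$. The lower local dimension of $\mu(\cdot\mid\omega)$ at $u$ is thus at least $H/\chi>1-q$. The mass distribution principle gives $\dim R>1-q$ with positive probability.

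Next we transfer the repeller from the state interval to the profile. Suppose that $\dim R>s>0$ with positive probability. Let $R_k(r)$ be the repeller for the forcing $(h_j(r))_{j\ge k}$. Call $r$ *active at time $k$* if (12) holds for $X_k$ at $r$, if $X_k(r)\in R_k(r)$, and if

$$\Gamma=X'_k(r)+\sum_{j\ge k}\frac{h'_j(r)}{DF^r_{k,j+1}(X_k(r))}\ne0.\tag{17}$$

We claim that, with positive probability, the sites active at time $1$ form a set of dimension greater than $s$. We use two theorems of Marstrand [15].

- A plane set whose vertical sections have dimension at least $s'$ over a set of positive length has dimension at least $1+s'$.
- If a plane Borel set has dimension greater than $1+s'$, with $s'>0$, then for almost every slope, the lines meeting it in dimension at least $s'$ have a set of intercepts of positive measure.

Condition on all the forcing except $h_0$, and consider the Borel set

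$$E=\{(r,t):\ |t|<\sigma,\ \text{(12) holds for }X_0\text{ at }r,\ f(X_0(r))+t\in R_1(r)\}.$$

Fix $r$. The intervals $f(u)+(-\sigma,\sigma)$, $u\in M$, cover the interior of $M$. If $\dim R_1(r)>s$, a compact subinterval of one of them meets $R_1(r)$ in dimension greater than $s$. That subinterval lies in $f(u)+(-\sigma,\sigma)$ for an open set of $u$. Since $X_0(r)$ is independent of $R_1(r)$ and its law has support $M$, the section of $E$ over $r$ has dimension greater than $s$ with positive probability. Fubini's theorem and the first theorem of Marstrand give $\dim E>1+s'$ with positive probability, for some $s'>s$.

If the graph of $h_0$ passes through $(r,t)\in E$, then at time $1$ we have $\Gamma=\Xi(r,t)+h'_0(r)$, where $\Xi$ does not involve $h_0$. One of the parts $\{\Xi\ge0\}$ and $\{\Xi\le0\}$ of $E$ has dimension greater than $1+s'$. Suppose it is the first; for the second, reverse the sign of the slope below. Choose $(r_0,t_0)$ with $|t_0|<\sigma$, all of whose neighborhoods meet this part in dimension greater than $1+s'$. Write

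$$h_0(r)=a_1\cos2\pi(r-r_0)+a_2\sin2\pi(r-r_0).$$

In the local coordinates $\tan2\pi(r-r_0)$ and $t/\cos2\pi(r-r_0)$, the graph of $h_0$ is a straight line with intercept $a_1$ and slope $a_2$. Choose $a_*>0$ so that $(t_0,a_*)$ lies inside the annulus of (D). A line of slope near $a_*$ that meets a small neighborhood of $(r_0,t_0)$ has $(a_1,a_2)$ in the annulus, and it has $h'_0>0$ in that neighborhood. All its intersections there with our part of $E$ give active sites. The second theorem of Marstrand and (D) now prove the claim.

Active sites produce large increments. Fix $\gamma>0$. Let $r$ be active at time $k$, with exponent $\chi\in[\chi_0,(1+\gamma)\chi_0]$, and let $x$ satisfy

$$(1+2\gamma)\chi_0n\le\ln(1/x)\le(1+3\gamma)\chi_0n.\tag{18}$$

Then $xe^{\chi n}$ is exponentially small in $n$. By (11) and (12),

$$X_{k+n}(r+t)-X_{k+n}(r)=DF^r_{k,k+n}(X_k(r))\,[\,t\Gamma+o(x)\,]$$

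for all $t\in[0,2x]$ outside a set of length $o(x)$. Also $x|DF^r_{k,k+n}(X_k(r))|\ge e^{-3\gamma\chi_0n-o(n)}$. Comparing $t$ with $t+x$, we obtain for all $n\ge n_0(r)$

$$\int_r^{r+x}|X_{k+n}(r'+x)-X_{k+n}(r')|\,dr'\ge x^{1+4\gamma}.\tag{19}$$

For given $\chi_0$ and $n_0$, let $K_k$ be the closed set of all $r$ at which (19) holds for every $n\ge n_0$ and every $x$ in the range (18). Countably many such sets cover the active sites. So we can fix $\chi_0$ and $n_0$ such that $\dim K_1>s$ with positive probability. By Frostman's lemma we can also fix $C_2$ such that, with positive probability, $K_1$ carries a probability measure $\nu$ with $\nu(J)\le C_2|J|^s$ for all intervals $J$.

By the ergodic theorem, the integers $n$ for which $K_{-n}$ has this property almost surely have a positive limiting density. For every small $x$, one of them therefore satisfies (18). Thus, almost surely for every small $x$, there is such a measure $\nu$ on whose support (19) holds for $X=X_0$. This support contains at least $cx^{-s}$ points with mutual distances at least $x$. Hence $S_p(x)\ge cx^{1-s+4\gamma p}$ for $p\ge1$, by Jensen's inequality. For $p<1$ we have $S_p\ge cS_1$, because $X$ is bounded.

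Every $s\in(0,1-\kappa)$ and every $\gamma>0$ is allowed, so $S_p(x)\ge x^{\kappa+o(1)}$. Together with the earlier bounds, this proves (5). No $s>1-\kappa$ is allowed, since it would contradict the upper bound on $S_1$. Finally, $\dim R$ cannot decrease when the forcing is shifted by one step, because $f$ is locally bi-Lipschitz away from its critical points. By ergodicity it is almost surely constant, and so equals $1-\kappa$. This completes the proof of the theorem.

The case $q=1$ deserves a remark. In [1], the fractal dimension of the profile is defined through its length at resolution $x$, namely $S_1(x)/x\sim x^{1-D_f}$. Writing $d=1-\kappa$, we have almost surely

$$D_f=1\quad\text{in case (I)},\qquad D_f=2-\kappa=1+d\quad\text{in case (II)}.\tag{20}$$

In particular, a single snapshot never has a saturation exponent between $1$ and $\infty$ in either case, although (1) allows any $|\beta|$.

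To see that case (II) occurs and that $\kappa$ can differ from $|\beta|$, we examine a family that is solvable in a limit. Assume (D), and let $f(u)=g(u/w)$ with $w$ small. Here $g$ is smooth, has finitely many critical points, all nondegenerate, and satisfies $g(t)=O(1/|t|)$ and $g'(t)=O(t^{-2})$ at infinity. Let $m(h)$ be the number of solutions of $g(t)+h=0$.

These units are entrained. Condition (E1) follows from $\int|f'|^{3/4}d\pi\le\rho w^{1/4}\int|g'|^{3/4}<1$. For (E2), one step can place both states in $|u|\ge\sigma/4$. The constant force $\sigma$ then keeps them in a region where $|f'|=O(w)$. The relation $M=f(M)+[-\sigma,\sigma]$ also shows that $M\supset[-\sigma/2,\sigma/2]$.

Suppose that the range of $g$ contains $[-\sigma,\sigma]$ in its interior, and let $J=[-\sqrt w,\sqrt w]$. Then $f(J)+h\supset J$ for every admissible $h$, so the unit is not collapsible. We claim that, as $w\to0$,

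$$(1-\kappa)\ln(1/w)\to\langle\ln m\rangle,\qquad(1-|\beta|)\ln(1/w)\to\ln\langle m\rangle.\tag{21}$$

Put $q=1-z/\ln(1/w)$ with $z>0$ fixed. It suffices to show that $\Phi(q)\to\langle\ln m\rangle-z$ and $\Phi_a(q)\to\ln\langle m\rangle-z$.

Let $m_w(h)$ be the least number of preimages in $J$ of a point of $J$ under $f+h$. For almost every $h$, we have $m_w(h)\ge m(h)$ once $w$ is small. The lower bounds follow from Fatou's lemma and

$$Z_n(q)\ge(\max|f'|)^{-(1-q)n}Z_n(1),\qquad Z_n(1)\ge|J|\prod_{j<n}m_w(h_j).$$

For the upper bounds, let $\phi_j$ be the density of the image of $|DF_j|^q\,du$ under $F_j$. It obeys

$$\phi_{j+1}(v)=\sum_{f(u)+h_j=v}\phi_j(u)\,|f'(u)|^{q-1}.$$

For almost every forcing and for $v$ near $0$, these preimages tend to $0$, and $|f'|^{q-1}\to e^{-z}$ at each of them. By induction, $\phi_j\to e^{-jz}\prod_{i<j}m(h_i)$ uniformly near $0$. Moreover $\int|f'|^q\,du\to e^{-z}\int|g'|$, while $|f'|^q\to0$ uniformly away from $0$. Hence

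$$Z_N=\int\phi_{N-1}|f'|^q\,du\ \to\ e^{-Nz}\Big(\int|g'|\Big)\prod_{i<N-1}m(h_i).$$

For fixed $N$, the quantity $Z_N$ is uniformly bounded, because $F_N$ has a bounded number of monotone branches. Inserting the limit in (10) and letting $N\to\infty$ proves (21).

Thus $\kappa>|\beta|$ for small $w$ whenever $m$ is not almost surely constant. If instead the range of $g$ lies just inside $(-\sigma,\sigma)$, the constant force $\sigma$ collapses $M$. Yet $\langle m\rangle>1$, so $\Phi_a(1)\ge\ln\langle m_w\rangle>0$ and $|\beta|<1$. The formula $2-|\beta|$ then predicts a fractal profile, while almost every profile is $C^\infty$.

Our estimates also relate the singularities of the derivative field to those of the amplitude, as asked in [1]. Let $Y(r)=|X(r+\delta)-X(r)|/\delta$. Divide the circle into boxes of size $\epsilon=1/\lfloor\delta^{-\theta}\rfloor$, where $0<\theta\le1$ is fixed. Let $m_i$ be the integral of $\delta Y$ over the $i$th box, and put $\mu_i=m_i/S_1(\delta)$. The generalized dimensions are

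$$D_q=\lim_{\delta\to0}\frac{\ln\sum_i\mu_i^q}{(q-1)\ln\epsilon}.$$

In case (I), $\mu_i\le C\epsilon$, and so $D_q=1$. In case (II), almost surely,

$$D_q=\max\Big\{d,\ 1-\frac{qd}{\theta(1-q)}\Big\}\qquad(0<q<1).\tag{22}$$

The spectrum falls from $1$, has a corner at $q=\theta\kappa/(\theta\kappa+d)$, and then stays at $d=D_f-1$. This is the kind of transition reported numerically in [4,5].

Since $S_1(\delta)=\delta^{\kappa+o(1)}$, formula (22) is equivalent to

$$\sum_im_i^q=\delta^{o(1)}\max\big\{\epsilon^{q-1}\delta^q,\ \epsilon^{-d(1-q)}\delta^{\kappa q}\big\}.\tag{23}$$

The first term is a lower bound because $\sum m_i^q\ge\epsilon^{q-1}S_q(\delta)$, by concavity, and $S_q(\delta)\ge c\delta^q$. For the second, take the measure $\nu$ above with $x=\delta$, and let $\nu_i$ be its box masses. By (19), $m_i+m_{i+1}\ge c\nu_i\delta^{1-s+4\gamma}$. Since $\nu_i\le C_2\epsilon^s$, we have $\sum\nu_i^q\ge c\epsilon^{-s(1-q)}$. Now let $s\to d$ and $\gamma\to0$.

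For the upper bound, replace $X$ by $U$ using (8), and apply (14) with an exponent $p<\kappa$. The minima $\underline W_i\ge1$ of $W$ over the boxes satisfy $\sum\underline W_i^p\le\epsilon^{-1}\delta^{-o(1)}$. Up to factors $\delta^{-o(1)}$, there are then two contributions.

- At most $\epsilon^{p-1}$ boxes have $2\epsilon\underline W_i>\eta_2$. By Hölder's inequality they contribute at most $\epsilon^{(p-1)(1-q)}S_1(\delta)^q$.
- In the other boxes, (13) gives $m_i\le\epsilon\delta\underline W_i$. They contribute at most $\delta^q\max(\epsilon^{q-1},\epsilon^{p-1})$.

Let $p\to\kappa$, and note that $\epsilon^{-d}\delta^q\le\epsilon^{-d(1-q)}\delta^{\kappa q}$ because $\delta\le\epsilon$. This proves (23).

For $\theta=1$, the plateau $D_q=d$ extends to all $q>1$. Indeed, $\mu_i\le\delta^{d-o(1)}$ gives $D_q\ge d$, and monotonicity in $q$ gives the reverse inequality. For $\theta<1$ and $q>1$, we have only the upper bound $d$.

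In conclusion, the small-scale structure of one snapshot is set by the random repeller of a single unit, and it can differ from the ensemble prediction even in kind. The proofs cover uncoupled interval maps in the entrained regime. Part (I) includes the fixed-amplitude forcing of [1], whereas part (II) requires some fluctuation of the amplitude. We have not proved the ensemble law (1), and we have not estimated the scale at which a snapshot departs from it. Extending (5) to units with several variables, and the plateau of $D_q$ to $q>1$ for $\theta<1$, remain open problems.

---

[1] Y. Kuramoto and H. Nakao, Phys. Rev. Lett. **78**, 4039 (1997); arXiv:chao-dyn/9701027.

[2] H. Nakao, Phys. Rev. E **58**, 1591 (1998).

[3] Y. Kuramoto, D. Battogtokh and H. Nakao, Phys. Rev. Lett. **81**, 3543 (1998).

[4] H. Nakao and Y. Kuramoto, Eur. Phys. J. B **11**, 345 (1999).

[5] H. Nakao, Chaos **9**, 902 (1999).

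[6] P. H. Baxendale and D. W. Stroock, Probab. Theory Relat. Fields **80**, 169 (1988).

[7] V. P. H. Goverse, A. J. Homburg and J. S. W. Lamb, arXiv:2503.08244.

[8] A. Renaud and J. Vanneste, arXiv:1905.11086.

[9] Y. Kifer, Trans. Amer. Math. Soc. **348**, 2003 (1996); J. Atnip and M. Urbański, arXiv:1810.05013.

[10] C. Grebogi, S. W. McDonald, E. Ott and J. A. Yorke, Phys. Lett. A **99**, 415 (1983); for random maps, T. Bódai, E. G. Altmann and A. Endler, arXiv:1211.0698.

[11] K. Gelfert and G. Salcedo, arXiv:2311.11338; P. G. Barrientos and D. Malicet, arXiv:2412.03729.

[12] J. Stark, Ergodic Theory Dynam. Systems **19**, 155 (1999).

[13] M. Misiurewicz, Astérisque **40**, 147 (1976).

[14] T. Bogenschütz, Random Comput. Dynam. **1**, 99 (1992/93); Y. Kifer and P.-D. Liu, "Random dynamics," in *Handbook of Dynamical Systems*, Vol. 1B (Elsevier, 2006).

[15] J. M. Marstrand, Proc. London Math. Soc. (3) **4**, 257 (1954), and Proc. Cambridge Philos. Soc. **50**, 198 (1954); P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces* (Cambridge University Press, 1995), Chaps. 7, 8 and 10.
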